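\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsthm, amsmath, indentfirst}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{teor}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\hp}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HA}{H_{\alpha}^h}
\newcommand{\HB}{H_{\beta}^h}

\title{A short construction of constant mean curvature ends over the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Citti and Senni on the existence of graphs of constant mean curvature $h \in (0,\frac12)$ over exterior domains of $\hp$. A single rotational surface provides the height estimate and both barriers along the boundary curve. No convexity of the curve is needed, nor any deformation of it into a circle.
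\end{abstract}

\section*{Introduction}
Which closed curves bound an end of constant mean curvature? For graphs this is a Dirichlet problem on the complement of a compact set, where the curvature of the boundary has the wrong sign for the classical existence theory. For minimal graphs in $\R^3$ it was studied, among others, by Krust \cite{KR}, Kuwert \cite{KU}, and Kutev and Tomi \cite{KT}.

In $\hp\times\R$, Sa Earp and Toubiana \cite{ST} described a family $\{\HA\}_\alpha$ of rotational ends for each mean curvature $h\in(0,\frac12]$. Ends without rotational symmetry were obtained by Elbert, Nelli and Sa Earp \cite{ENS} for $h=\frac12$, and by Citti and Senni \cite{CS} for $h\in(0,\frac12)$. In the second work the boundary is a horosphere convex curve satisfying a pinching condition called $r$-admissibility, and it must be deformable into a circle through curves of the same kind. The proof rests on the monotonicity in $\alpha$ of the height of $\HA$ near infinity, on the evolution of the curvature of the curves parallel to the boundary, and on a continuity method in which the domain moves.

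Here we prove that theorem without these three ingredients, and under weaker hypotheses: see Theorem \ref{teor: exterior} and its Corollary. As in \cite{CS}, we exhaust the exterior domain by compact annuli. The simplification comes from the value we prescribe on the outer circle. We take it from the rotational graph $U$ which attains its minimum, equal to zero, on a circle enclosing the boundary curve. If $m$ is the height that $U$ loses on the way to its minimum, the solution lies between $U-m$ and $U$. Since $U$ rises more slowly than it falls, the solution stays between $-m$ and $m$ near the curve. The falling part of $U$ and its mirror image have height exactly $m$, so they are barriers at every point of the curve. Thus two different rotational surfaces never have to be compared at infinity.

Several of our tools come from earlier work. A translated rotational surface as a lower barrier on the curve, and a cone on the outer circle, appear in \cite{CS}. The asymmetry of the profile about its critical point was proved by Klaser, Soares and Telichevesky \cite[Section 2]{KST}. Turning a height bound into a boundary gradient bound by means of a piece of a cylinder or of a nodoid is a known device: see Ripoll \cite{RI} and L\'opez \cite{LO} in $\R^3$, and Aiolfi and Klaser \cite{AK} in $\hp\times\R$. Our interior gradient bound is a variant of the argument of Korevaar \cite{KO} and Spruck \cite{SP}. All these steps are proved below. We quote only textbook elliptic theory and the Jacobi equation.

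The paper has three sections. The first fixes the notation and lists the standard facts. The second introduces $U$ and our hypothesis on the curve, and compares it with $r$-admissibility. The third contains the a-priori estimates and the existence proofs.

\section{Hyperbolic setting}
Fix an origin $0\in\hp$. We write $\rho_p$ for the hyperbolic distance from a point $p$, we put $\rho=\rho_0$, and we denote by $B_p(r)$ the closed disc $\{\rho_p\le r\}$. The coordinate on the second factor of $\hp\times\R$ is $t$. The graph $\Sigma$ of a function $u$ has mean curvature $h$ with respect to its upward unit normal $\eta$ when
$$
Q(u):=\mathrm{div}\left(\frac{\nabla u}{W}\right)=2h,\qquad W=\sqrt{1+|\nabla u|^2}.
$$
The operator $Q$ is odd, commutes with the isometries of $\hp$ and ignores additive constants. In the disc model it is a quasilinear elliptic operator whose coefficients are smooth and do not involve the value of $u$. Hence the following facts hold for a bounded open set $D\subset\hp$.
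\begin{itemize}
\item \textit{Comparison} \cite[Theorem 10.1]{GT}. If $u,v\in C^2(D)\cap C^0(\overline D)$ satisfy $Q(u)\ge Q(v)$ in $D$ and $u\le v$ on $\partial D$, then $u\le v$ in $D$.
\item \textit{Regularity} \cite[Chapters 6 and 13]{GT}. Let $D$ be smooth and let $u\in C^{2,\delta}(\overline D)$ solve $Q(u)=2h$, $0\le h<\frac12$, with smooth boundary values. Then $u\in C^\infty(\overline D)$. A bound on $\|u\|_{C^1(\overline D)}$ gives bounds, independent of $h$, for all derivatives of $u$ on compact subsets of $D$. Together with bounds for the boundary values in every $C^j(\partial D)$, it gives bounds for $u$ in every $C^j(\overline D)$.
\item \textit{Linearization} \cite[Theorem 6.14]{GT}. If $D$ is smooth, the linearization of $Q$ at any $u\in C^{2,\delta}(\overline D)$ is an isomorphism from $\{v\in C^{2,\delta}(\overline D): v_{|\partial D}=0\}$ onto $C^{0,\delta}(\overline D)$.
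\end{itemize}

If $\Sigma$ has constant mean curvature, the normal component $\nu=1/W$ of the Killing field $\partial_t$ satisfies the Jacobi equation (see for instance \cite{FR}). Denoting by $A$ the second fundamental form, and using that $\mathrm{Ric}\ge-1$ in $\hp\times\R$, we have
\begin{equation}\label{eq: jacobi}
\Delta_\Sigma\nu=-\big(|A|^2+\mathrm{Ric}(\eta,\eta)\big)\,\nu\le\nu .
\end{equation}

Finally, since $\Delta\rho=\coth\rho$, for a radial function we have
\begin{equation}\label{eq: radial}
Q\big(F(\rho)\big)=\frac{1}{\sinh\rho}\,\frac{d}{d\rho}\left(\frac{F'(\rho)\,\sinh\rho}{\sqrt{1+F'(\rho)^2}}\right).
\end{equation}
We denote by $g(y)=y/\sqrt{1-y^2}$, $|y|<1$, the inverse of the function $x\mapsto x/\sqrt{1+x^2}$. It is odd and increasing.

\section{Geometry of the barriers}

\subsection{The profile $U$}
Let $h\in[0,\frac12)$ and let $0<r<s$ satisfy
\begin{equation}\label{eq: rs}
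2h\,(\cosh s-\cosh r)<\sinh r .
\end{equation}
For $x\ge r$ put
$$
\varphi(x)=2h\,\frac{\cosh x-\cosh s}{\sinh x}.
$$
We have $\varphi'(x)=2h(\cosh s\cosh x-1)/\sinh^2x\ge0$ and $\varphi(x)=2h+O(e^{-x})$, while \eqref{eq: rs} says that $\varphi(r)>-1$. So $\varphi$ takes its values in $[\varphi(r),2h]\subset(-1,1)$, and we can define
$$
U(x)=\int_s^x g(\varphi(y))\,dy,\qquad m=U(r),\qquad c=g(2h)=\frac{2h}{\sqrt{1-4h^2}} .
$$
The function $U$ is smooth on $[r,+\infty)$, endpoint included. Up to a constant it is the profile of \cite{ST} with parameter $2h\cosh s$.

\begin{prop}\label{prop: U}
The profile $U$ has the following properties.
\begin{enumerate}
\item $Q(U(\rho))=2h$.
\item $U'\le c$, and $\int_r^{\infty}(c-U')\,dx<\infty$.
\item $0\le U\le m$ on $[r,2s-r]$.
\end{enumerate}
\end{prop}
\begin{proof}
The first statement follows from \eqref{eq: radial}. The second holds because $0\le 2h-\varphi=O(e^{-x})$ and $g$ is increasing and Lipschitz on $[\varphi(r),2h]$.

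The function $U$ is non-increasing on $[r,s]$, vanishes at $s$, and is non-decreasing afterwards. So for the third statement it is enough to show that $U(2s-r)\le U(r)$. Convexity of $\cosh$ gives $\cosh x-\cosh s\le(x-s)\sinh x$, that is $\varphi(x)\le 2h(x-s)$, on both sides of $s$. Hence
$$
\varphi(s+y)\le 2hy\le-\varphi(s-y)\qquad\mbox{for } 0\le y\le s-r .
$$
Applying $g$ we get $U'(s+y)\le-U'(s-y)$, and integration over $[0,s-r]$ gives the claim.
\end{proof}

\subsection{Pinched curves and $r$-admissibility}
Let $\gamma\subset\hp$ be a smooth Jordan curve and $K$ the compact set it bounds. The curve satisfies the \textit{interior sphere condition of radius $r$} if each of its points lies on the boundary of a disc $B_p(r)\subset K$.

\begin{defin}\label{def: pinched}
We call $\gamma$ \textit{$h$-pinched} if there are radii $0<r<s$ satisfying \eqref{eq: rs} such that $\gamma$ satisfies the interior sphere condition of radius $r$ and
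$$
B_0(r)\subset K\subset B_0(s).
$$
\end{defin}
An $h$-pinched curve is also $k$-pinched for every $k\in[0,h]$, with the same radii.

We now recall the hypothesis of \cite[Definition 3]{CS}, where $0<h<\frac12$. The profile $\HA$ has slope $g\big((2h\cosh\rho-\alpha)/\sinh\rho\big)$, and for $\alpha\ne2h$ it starts vertically, at height zero, from a circle centered at $0$, called its base circle. Suppose that $\gamma$ satisfies the interior sphere condition of radius $r$. (If $r$ exceeds a certain threshold, it is first decreased in \cite{CS}. This preserves the sphere condition, and we call the new radius $r$ again.) One chooses $\alpha\in(0,2h)$ such that the base circle of $\HA$ lies in the interior of $K$, and $\beta>2h$ such that the base circle of $\HB$ has radius $r$. Let $R$ be the radius at which $\HB$ attains its minimum.\footnote{We follow the arXiv version of \cite{CS}. There $R$ is defined in these words, and its value $\mathrm{arccosh}(\beta/2h)$ is in some places misprinted as $\mathrm{arccosh}(\beta)/2h$.} The formula for the slope gives
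\begin{equation}\label{eq: beta}
2h\cosh r+\sinh r=\beta=2h\cosh R .
\end{equation}
The curve is \textit{$r$-admissible} if
$$
\gamma\subset\{r\le\rho\le r+\xi\},\qquad \xi=\min\Big\{\frac{R-r}{2},\ d_\infty(\alpha,\beta)\Big\}.
$$
Here $d_\infty(\alpha,\beta)$ is the limit of the horizontal distance between $\HA$ and $\HB$ at large heights. Its value plays no role for us.

\begin{prop}\label{prop: admissible}
Every $r$-admissible curve is $h$-pinched.
\end{prop}
\begin{proof}
Take $s=(r+R)/2$. Then $r<s<R$, so \eqref{eq: rs} follows from \eqref{eq: beta}. The curve lies in $\{r\le\rho\le s\}$, and it surrounds $0$ because it surrounds the base circle of $\HA$. Therefore $B_0(r)\subset K\subset B_0(s)$.
\end{proof}

\begin{rem}
Pinched curves can have any shape. Take a smooth Jordan curve surrounding $0$ in the disc model, and shrink it by a Euclidean homothety of ratio $\varepsilon$. Euclidean discs are hyperbolic discs, so $r$ and $s$ can both be taken of order $\varepsilon$. The two sides of \eqref{eq: rs} are then of order $\varepsilon^2$ and $\varepsilon$ respectively, and the curve is $h$-pinched for small $\varepsilon$.
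\end{rem}

\section{Existence results}
In this section $\gamma$ is an $h$-pinched curve with radii $r<s$, and $U$, $m$, $c$ are as above. We put $\Omega=\hp\setminus K$ and, for real $n>2s$, $\Omega_n=\Omega\cap\{\rho<n\}$. We first estimate the solutions of
\begin{equation}\label{eq: D}
\left\{
\begin{array}{rcll}
Q(u)&=&2h&\mbox{ in }\Omega_n\\
u&=&0&\mbox{ on }\gamma\\
u&=&U(n)&\mbox{ on }\{\rho=n\}
\end{array}
\right.\tag{$D_n$}
\end{equation}
then we solve this problem, and at last we let $n$ tend to infinity.

\begin{teor}\label{teor: estimates}
Let $h\in[0,\frac12)$ and let $u\in C^\infty(\overline\Omega_n)$ solve \eqref{eq: D}. Then on $\overline\Omega_n$
\begin{gather}
U(\rho)-m\le u\le U(\rho),\label{eq: C0}\\
|\nabla u|\le(1+L)\,e^{\mu\,(m+b_n)},\label{eq: C1}
\end{gather}
where
$$
L=\max\{|U'(r)|,\,1+2c\},\quad \mu=4+4c\,(1+\coth r),\quad b_n=\int_r^n(c-U')\,dx .
$$
\end{teor}
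\begin{proof}
We bound in turn the height, the gradient on the two boundary curves, and the gradient inside.
\begin{itemize}
\item \textit{$C^0$ estimate.}
On $\gamma$ we have $r\le\rho\le s$, hence $0\le U(\rho)\le m$. Thus \eqref{eq: C0} holds on $\partial\Omega_n$, and by comparison on $\overline\Omega_n$. The third statement of Proposition \ref{prop: U} now gives
\begin{equation}\label{eq: slab}
|u|\le m\qquad\mbox{on }\overline\Omega\cap B_0(2s-r).
\end{equation}

\item \textit{$C^1$ estimate on $\gamma$.}
Let $z\in\gamma$ lie on the boundary of $B_p(r)\subset K$. Since $K\subset B_0(s)$ we have $\rho(p)\le s-r$, and therefore $B_p(s)\subset B_0(2s-r)$. On the closure of $D=\Omega\cap\{\rho_p<s\}$ we have $r\le\rho_p\le s$, and we define there
$$
w=m-U(\rho_p)\ge0 .
$$
A point of $\partial D$ lies either on $\gamma$, where $u=0$, or on $\{\rho_p=s\}$, where $w=m\ge|u|$ by \eqref{eq: slab}. So $-w\le u\le w$ on $\partial D$. Moreover
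$$
Q(-w)=2h=Q(u)\ge-2h=Q(w),
$$
hence $|u|\le w$ in $D$. As $w(z)=0$ and $\nabla u(z)$ is normal to $\gamma$, we conclude that
$$
|\nabla u(z)|\le|\nabla w(z)|=|U'(r)|\le L .
$$

\item \textit{$C^1$ estimate on $\{\rho=n\}$.}
By \eqref{eq: radial}, the cone $v=U(n)+c\,(\rho-n)$ satisfies $Q(v)=2h\coth\rho\ge2h$. From $U(s)=0$ and $U'\le c$ we get $U(n)\le c\,(n-s)$, so that $v\le c\,(\rho-s)\le0$ on $\gamma$. Hence $v\le u\le U(\rho)$ in $\Omega_n$, and the three functions agree on $\{\rho=n\}$. On this circle $\nabla u$ is radial and $0\le U'(n)\le\partial_\rho u\le c$, so $|\nabla u|\le L$.

\item \textit{$C^1$ estimate in $\Omega_n$.}
Let $\Sigma$ be the graph of $u$ and let $f=t-c\rho$. In $\hp\times\R$ the Hessian of $f$ has eigenvalues $-c\coth\rho,\,0,\,0$, and $2h\,|df|=2h\sqrt{1+c^2}=c$. Therefore
\begin{equation}\label{eq: laplacian}
\Delta_\Sigma f=\mathrm{tr}_{T\Sigma}\,\mathrm{Hess}f+2h\,df(\eta)\ge-c\,(1+\coth r)=1-\frac\mu4 .
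\end{equation}
Let $M$ be the maximum of $We^{\mu f}$ on $\Sigma$, attained at a point $q$. We claim that $|\nabla u|\le L$ at $q$. This is already known if $q\in\partial\Sigma$. Otherwise $e^{\mu f}-M\nu$ has an interior maximum, equal to zero, at $q$, and \eqref{eq: jacobi} gives at this point
$$
\Delta_\Sigma e^{\mu f}\le M\Delta_\Sigma\nu\le M\nu=e^{\mu f}.
$$
By \eqref{eq: laplacian} it follows that $\mu^2|\nabla^\Sigma f|^2+\mu-\mu^2/4\le1$. Since $\mu>1$, we get $|\nabla^\Sigma f|<\frac12$ at $q$. We may assume $\nabla u\neq0$ there. The vector $X=\nabla u/|\nabla u|+|\nabla u|\,\partial_t$ is tangent to $\Sigma$ and has length $W$, so
$$
|\nabla u|-c\le df(X)\le\frac W2\le\frac{1+|\nabla u|}{2}.
$$
Thus $|\nabla u|\le1+2c\le L$ at $q$, as claimed.

Consequently $W\le(1+L)\,e^{\mu(f(q)-f)}$ on $\Sigma$. The monotone function $U(x)-cx$ has oscillation $b_n$ on $[r,n]$, so by \eqref{eq: C0} the oscillation of $f$ on $\Sigma$ is at most $m+b_n$. This proves \eqref{eq: C1}.\qedhere
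\end{itemize}
\end{proof}

To solve the compact problem we keep the annulus fixed and let the mean curvature vary.

\begin{teor}\label{teor: annuli}
Let $h\in(0,\frac12)$ and let $\gamma$ be $h$-pinched. For every $n>2s$, problem \eqref{eq: D} has a solution $u_n\in C^\infty(\overline\Omega_n)$.
\end{teor}
\begin{proof}
Fix $r$, $s$, $n$ and $\delta\in(0,1)$. For $k\in[0,h]$ consider \eqref{eq: D} with $k$ in place of $h$, both in the equation and in the definition of $U$. Let $I$ be the set of those $k$ for which there is a solution in $C^{2,\delta}(\overline\Omega_n)$. By regularity, such solutions are smooth up to the boundary.

For $k=0$ we have $U\equiv0$ and $u\equiv0$ is a solution, so $0\in I$. The data depend smoothly on $k$ and the linearization is invertible, so $I$ is open in $[0,h]$ by the implicit function theorem. Since $\gamma$ is $k$-pinched, Theorem \ref{teor: estimates} applies for each $k\in I$. Its bounds are continuous functions of $k\in[0,h]$, so the solutions are uniformly bounded in $C^1(\overline\Omega_n)$, and by regularity in $C^3(\overline\Omega_n)$. By the Ascoli--Arzel\`a theorem $I$ is closed. Hence $h\in I$.
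\end{proof}

We come to the main result.

\begin{teor}\label{teor: exterior}
Let $h\in(0,\frac12)$ and let $\Omega\subset\hp$ be the exterior of an $h$-pinched smooth Jordan curve $\gamma$. Then the problem
\begin{equation}\label{eq: E}
\left\{
\begin{array}{rcll}
Q(u)&=&2h&\mbox{ in }\Omega\\
u&=&0&\mbox{ on }\gamma\\
u&\to&+\infty&\mbox{ as }\rho\to+\infty
\end{array}
\right.\tag{$E$}
\end{equation}
has a solution $u\in C^\infty(\overline\Omega)$. Moreover $u-\frac{2h}{\sqrt{1-4h^2}}\,\rho$ and all the covariant derivatives of $u$ of positive order are bounded on $\overline\Omega$.
\end{teor}
\begin{proof}
Consider the solutions $u_n$ of Theorem \ref{teor: annuli} for the integers $n>2s+2$. The sequence $b_n$ is bounded by Proposition \ref{prop: U}, so \eqref{eq: C1} bounds $|\nabla u_n|$ independently of $n$.

If $2s+1\le\rho(z)\le n-1$, we apply interior regularity to $u_n-u_n(z)$ on $B_z(1)$. All these discs are isometric, so each derivative of positive order of $u_n$ at $z$ is bounded independently of $z$ and $n$. Together with \eqref{eq: C0}, this bounds the values of $u_n$ on the boundary of the fixed annulus $\Omega_{2s+1}$ in every $C^j$ norm. Global regularity on that annulus then extends the bounds up to $\gamma$.

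A subsequence therefore converges, with all derivatives, on the compact subsets of $\overline\Omega$. The limit $u$ solves $Q(u)=2h$, vanishes on $\gamma$, has bounded derivatives and satisfies \eqref{eq: C0}. By Proposition \ref{prop: U} the function $U(\rho)-c\rho$ is bounded, hence so is $u-c\rho$. Since $c>0$, $u$ tends to $+\infty$.
\end{proof}

With Proposition \ref{prop: admissible} we obtain the theorem of Citti and Senni \cite[Theorem 5]{CS}, without its assumptions of horosphere convexity and of deformability into a circle.

\begin{cor}
Let $h\in(0,\frac12)$, $r>0$, and let $\Omega$ be the exterior of an $r$-admissible smooth Jordan curve. Then \eqref{eq: E} has a solution which is of class $C^{2,\delta}$ up to the boundary, for every $\delta\in(0,1)$.
\end{cor}

\begin{rem}
The end is not rotational unless $\gamma$ is a circle. For an $r$-admissible curve it also lies between $\HB$ and $\HA$, as in \cite{CS}. Indeed $\alpha<2h\cosh s<\beta$, so comparing slopes we find $\HB\le U-m$ on $[r,+\infty)$ and $U\le\HA$ on $[s,+\infty)$. The first inequality and \eqref{eq: C0} give $\HB\le u$. The second one, with $\HA\ge0$ on $\gamma$, gives $u_n\le\HA$ by comparison, and so $u\le\HA$.
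\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} A. J. Aiolfi and P. Klaser, \emph{CMC graphs with planar boundary in $\hp\times\R$}, arXiv:2001.08249.

\bibitem{CS} G. Citti and C. Senni, \emph{Constant mean curvature graphs on exterior domains of the hyperbolic plane}, Math. Z. \textbf{272} (2012), 531--550; arXiv:1103.4564.

\bibitem{ENS} M. F. Elbert, B. Nelli and R. Sa Earp, \emph{Existence of vertical ends of mean curvature $1/2$ in $\hp\times\R$}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1179--1191.

\bibitem{FR} S. Fornari and J. Ripoll, \emph{Killing fields, mean curvature, translation maps}, Illinois J. Math. \textbf{48} (2004), 1385--1403.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second ed., Springer, 1983.

\bibitem{KST} P. Klaser, R. Soares and M. Telichevesky, \emph{Constant mean curvature surfaces in $\hp\times\R$ with boundary in two parallel planes}, arXiv:1512.07637.

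\bibitem{KO} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. \textbf{45}, Part 2, Amer. Math. Soc., 1986, 81--89.

\bibitem{KR} R. Krust, \emph{Remarques sur le probl\`eme ext\'erieur de Plateau}, Duke Math. J. \textbf{59} (1989), 161--173.

\bibitem{KT} N. Kutev and F. Tomi, \emph{Existence and nonexistence for the exterior Dirichlet problem for the minimal surface equation in the plane}, Differential Integral Equations \textbf{11} (1998), 917--928.

\bibitem{KU} E. Kuwert, \emph{On solutions of the exterior Dirichlet problem for the minimal surface equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 445--451.

\bibitem{LO} R. L\'opez, \emph{Constant mean curvature graphs in a strip of $\R^2$}, Pacific J. Math. \textbf{206} (2002), no. 2.

\bibitem{RI} J. Ripoll, \emph{Some characterization, uniqueness and existence results for Euclidean graphs of constant mean curvature with planar boundary}, Pacific J. Math. \textbf{198} (2001), no. 1.

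\bibitem{ST} R. Sa Earp and E. Toubiana, \emph{Screw motion surfaces in $\hp\times\R$ and $\mathbb{S}^2\times\R$}, Illinois J. Math. \textbf{49} (2005), 1323--1362.

\bibitem{SP} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. \textbf{3} (2007), 785--800.

\end{thebibliography}

\end{document}
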